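\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathscr C}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fw}{\mathfrak w}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\nod}{\mathrm{nod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
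\DeclareMathOperator{\cores}{cor}

\begin{document}

\title{The exact obstruction to global Weierstrass equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30, 11G05, 14C25, 14H25}
\keywords{Hyperelliptic curves, Weierstrass class, good reduction, Suslin homology}

\begin{abstract}
Q.~Liu gave sufficient conditions on the Picard group of a Dedekind domain for Weierstrass models of hyperelliptic curves to have global equations. We replace them by necessary and sufficient conditions. Over a number field, we then show that any discriminant ideal and any obstruction class satisfying Liu's relation occur together, over extensions of every degree above a bound depending only on the genus $g$. Finally we prove that a hyperelliptic curve with everywhere good reduction acquires an equation with invertible discriminant over an extension of degree dividing $4g+2$ ($g$ even) or $8g+4$ ($g$ odd), and that this bound is optimal for every $g$.
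\end{abstract}
\maketitle

Let $C$ be a hyperelliptic curve of genus $g\ge 2$ over the field of fractions $K$ of a Dedekind domain $R$. Let $f:\cC\to S=\Spec R$ be a Weierstrass model of $C$, that is, the normalization in $K(C)$ of a smooth model $\cZ$ of the hyperelliptic quotient $\PP^1_K$. Locally on $S$ it has an equation
\begin{equation}\label{eq:W}
y^2+Q(x)y=P(x),\qquad \deg Q\le g+1,\quad \deg P\le 2g+2 .
\end{equation}
We say that $\cC$ \emph{has a global equation} if it is defined by one such equation with coefficients in $R$. When $\cC$ is smooth, this means that $C$ has an integral equation with invertible discriminant.

Liu \cite{Liu} attaches two classes to $\cC$: a class $z\in \Pic(S)/\Pic(S)^2$, which is trivial exactly when $\cZ\simeq\PP^1_S$, and the Weierstrass class $w\in\Pic(S)$. We call $(z,w)$ the \emph{type} of $\cC$. He proves that a global equation exists if and only if the type is trivial, and that the discriminant ideal and the dualizing sheaf satisfy
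\begin{equation}\label{eq:rel}
[\Delta_\cC]=w^{r},\quad [\det f_*\omega_{\cC/S}]=w^{-q},\qquad
(r,q)=\begin{cases}(4g+2,\ g/2)& g\text{ even},\\ (8g+4,\ g)& g\text{ odd}.\end{cases}
\end{equation}
His main theorem (\cite{Liu}, Theorem 3.11) is a list of sufficient conditions for a global equation to exist, most of which require $\Pic(S)$ to be finite of order prime to $2$, to $2(2g+1)$ or to $2g$. It implies Sadek's conjecture: over a number field with class number prime to $2(2g+1)$, every smooth model has a global equation. Our first result is the exact form of this theorem.

\begin{theorem}[See Theorem \ref{exact}]\label{A}
Choose one of the following hypotheses, with the corresponding integer $n$:
\begin{enumerate}[{\rm (1)}]
\item $\Delta_\cC$ is principal and $\det f_*\omega_{\cC/S}$ is free; $n=2$ if $4\mid g$, and $n=1$ otherwise;
\item $\Delta_\cC$ is principal; $n=r$;
\item $\det f_*\omega_{\cC/S}$ is free; $n=q$.
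\end{enumerate}
All Weierstrass models of genus $g$ over $S$ satisfying this hypothesis have a global equation if and only if $\Pic(S)[n]=1$ and, when $g$ is odd, $\Pic(S)=\Pic(S)^2$. When this condition fails, there is a counterexample which is the unique minimal Weierstrass model of its generic fiber.
\end{theorem}

The sufficiency follows quickly from \eqref{eq:rel}, and the necessity is an approximation argument. But the counterexamples have uncontrolled bad reduction, so they say nothing about Sadek's problem. One could hope that the equality $\Delta_\cC=R$, which is a strong diophantine condition, restricts the type more than the principality of $\Delta_\cC$ does. Our main result shows that it does not, and that the same holds for any prescribed discriminant ideal. We write $R_L$ for the integral closure of $R$ in a finite extension $L$ of $K$.

\begin{theorem}[See Theorem \ref{main}]\label{B}
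There is an integer $d_0$, depending only on $g$, with the following property. Suppose that $K$ is a number field. Let $(z,w)$ be a type over $R$ (Definition~\ref{type}) and let $\fd\subseteq R$ be a non-zero ideal with $[\fd]=w^r$. Then for every $d\ge d_0$ there are infinitely many extensions $L/K$ of degree $d$ carrying a hyperelliptic curve of genus $g$ whose minimal Weierstrass model over $R_L$ is unique, has discriminant ideal $\fd R_L$, and has as type the image of $(z,w)$.
\end{theorem}

The control of the degree is the essential point: for $d$ prime to the class number, no part of the obstruction disappears in $L$. It provides the lower bound in the next statement, which is the optimal form of Sadek's conjecture without hypothesis on the class number.

\begin{theorem}[See \S\ref{egr}]\label{C}
Let $g\ge 2$.
\begin{enumerate}[{\rm (1)}]
\item A hyperelliptic curve of genus $g$ with everywhere good reduction over a number field $K$ has an integral equation with invertible discriminant over an extension of $K$ whose degree divides $r$ and involves only primes dividing the class number $h_K$.
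\item Let $n\mid r$ and let $d\ge d_0$ be prime to $r$. Infinitely many number fields of degree $2d$ carry a hyperelliptic curve of genus $g$ with everywhere good reduction and Weierstrass class of order exactly $n$. Any finite extension over which this curve has an integral equation with invertible discriminant has relative degree divisible by $n$.
\end{enumerate}
In particular the bound $r$ in {\rm (1)} is attained in every genus.
\end{theorem}

Let us compare with earlier constructions. Silverman (\cite{Sil}, Theorem 5) and Liu (\cite{Liu}, Proposition 4.5) realize all pointed Weierstrass classes by quadratic twists. This introduces bad reduction, and only gives types with $z=1$ and $w$ a $g$-th power. The examples of \cite{Liu}, \S 6, are not smooth in general either. In genus one, curves with everywhere good reduction and no global minimal equation are known over quadratic fields (see \cite{Str}). The theorems of Rumely \cite{Rum} and Moret-Bailly \cite{MB} give smooth models in any genus over some finite extension, but do not prevent the given classes from becoming trivial there.

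To prove Theorem~\ref{B}, we write down two effective zero-cycles on the space of equations, which have the required integrality properties at complementary sets of primes. In \S\ref{forms} we show that they have the same class in Suslin homology. The residue computation used there is of the kind made by Pirisi \cite{Pir} and Di Lorenzo--Pirisi \cite{DP} for the cohomological invariants of the stack of hyperelliptic curves. A moving lemma (\S\ref{paths}) then joins multiples of the two cycles by an affine line, on which the Chinese remainder theorem can be applied (\S\ref{prescribed}). Examples, including elliptic curves, are given in \S\ref{examples}.
\medskip

\noindent{\bf Settings} Throughout, $R$ is a Dedekind domain which is not a field, $K$ is its field of fractions, $S=\Spec R$, and $R_s$ is the local ring at a closed point $s$. The genus $g\ge2$ is fixed and $r,q$ are as in \eqref{eq:rel}. The characteristic of $K$ is arbitrary in \S\S\ref{types}--\ref{cond} and is zero afterwards. In \S\S\ref{paths}--\ref{forms} the ring $R$ plays no role and $K$ can be any field of characteristic zero.

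\section{Types and twisted equations}\label{types}

In this section we describe the models of a given type by equations over $K$.

\begin{definition}\label{type}
A \emph{type} over $R$ is a pair $(z,w)\in \Pic(S)/\Pic(S)^2\times\Pic(S)$ such that, if $g$ is even, $z$ is the image of $w$. To two fractional ideals $\fa,\fb$ we associate the type $\tau(\fa,\fb)$ given by
\[
z=[\fa],\qquad w=[\fa^{g+1}\fb^{-2}]\ \ (g\text{ even}),\qquad w=[\fa^{(g+1)/2}\fb^{-1}]\ \ (g\text{ odd}).
\]
Every type is of this form (for even $g$, take $\fa$ in the class $w$ and $\fb=\fa^{g/2}$).
\end{definition}

We will use the following facts from \cite{Liu}, Propositions 1.4 and 3.4, Lemmas 3.7 and 3.9. For a Weierstrass model $\cC$, one can find an equation \eqref{eq:W} over $K$ and fractional ideals $\fa,\fb$, with local generators $a_s,b_s$, such that $x/a_s$ and $y/b_s$ are the coordinates of an equation of $\cC$ over $R_s$ for all $s$. For any such data, the type of $\cC$ is $\tau(\fa,\fb)$. It satisfies \eqref{eq:rel}, and it is trivial if and only if $\cC$ has a global equation.
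\medskip

Let $V$ be the affine space over $\Z$ of the pairs $v=(Q,P)$ as in \eqref{eq:W}. A point of $V$ defines a double cover of $\PP^1$, whose second chart has coordinates $1/x$ and $y/x^{g+1}$. Put $F=Q^2+4P$, considered as a binary form of degree $2g+2$. The discriminant
\[
\Delta(v)=2^{-4(g+1)}\disc(F)
\]
is a polynomial over $\Z$ of degree $\le 8g+4$, and the cover is smooth exactly over the open subscheme $Y\subset V$ where $\Delta$ is invertible (\cite{L96}, \S 2). Let $V^\nod\supset Y$ be the open subscheme over which the geometric fibers have at worst ordinary double points.

If a geometric fiber is singular at $x=y=0$, its equation begins with $y^2+q_1xy-p_2x^2$, and $F=(q_1^2+4p_2)x^2+\cdots$. Translating $y$ does not change $F$. So, in any characteristic,
\begin{equation}\label{eq:node}
\text{a singular point is a node}\iff F\text{ vanishes to order exactly $2$ below it,}
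\end{equation}
and the order is at least $3$ otherwise.

The torus $\Gm^2$ acts on $V$ by rescaling $x$ and $y$. For $\gamma=(a,b)$ we put
\[
\gamma\cdot(Q,P)=\bigl(bQ(x/a),\,b^2P(x/a)\bigr),\qquad \chi(\gamma)=(b^2a^{-(g+1)})^{4g+2}.
\]
Then $\Delta(\gamma v)=\chi(\gamma)\Delta(v)$. The same formula defines a fractional ideal $\chi(\fa,\fb)$, whose class is $w^{-r}$. Once $\fa,\fb$ are fixed, we write $\gamma_s=(a_s,b_s)$ for a pair of local generators, with $\gamma_s=1$ when both ideals are trivial at $s$.

\begin{lemma}\label{minimal}
Over a discrete valuation ring, a Weierstrass model $\cC$ whose special fiber has at worst nodes is the unique minimal Weierstrass model of $\cC_K$.
\end{lemma}

\begin{proof}
General minimality criteria can be found in \cite{L96}. We include an argument which is valid for any residue field. Let $\varpi$ be a uniformizer and let $\cC'$ be another Weierstrass model. We can choose equations $\Phi(x,y)=y^2+Qy-P=0$ of $\cC$ and $y_1^2+Q_1(x_1)y_1=P_1(x_1)$ of $\cC'$ with $x=\varpi^dx_1$ and $d>0$. Then $y=cy_1+h(x_1)$ with $c\in K^*$. As $y$ is integral over $R[x_1]$, we have $c\in R$ and $h\in R[x_1]$. If $e$ is the valuation of $c$, the valuation of $\Delta_{\cC'}$ exceeds that of $\Delta_\cC$ by $(4g+2)((g+1)d-2e)$. So it is enough to show that $e\le d$.

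Comparing the equations gives
\[
\Phi_y(\varpi^dx_1,h)=cQ_1,\qquad \Phi(\varpi^dx_1,h)=-c^2P_1,\qquad F(\varpi^dx_1)=c^2(Q_1^2+4P_1).
\]
Differentiating the second identity, we get $\varpi^d\Phi_x(\varpi^dx_1,h)\in cR[x_1]$. If $e>d$, the special fiber of $\cC$ is therefore singular at $(0,h(0))$. By \eqref{eq:node}, the coefficient of $x^2$ in $F$ is a unit. The third identity then gives $2d\ge 2e$, a contradiction.
\end{proof}

\begin{lemma}\label{glue}
Fix $\fa,\fb$. Let $v\in Y(K)$ be such that $\gamma_s^{-1}v\in V^\nod(R_s)$ for all $s$. Then the curve defined by $v$ has a unique minimal Weierstrass model. This model has at worst nodal fibers, its type is $\tau(\fa,\fb)$, and its discriminant ideal is $\Delta(v)\chi(\fa,\fb)^{-1}$.
\end{lemma}

\begin{proof}
Each $\gamma_s^{-1}v$ defines a double cover over a neighborhood of $s$, with coordinates $x/a_s$, $y/b_s$. These coordinates differ by units on the overlaps, so the covers glue. The resulting flat $S$-scheme has smooth generic fiber and reduced fibers, hence is normal (\cite{LB}, Lemma 4.1.18). Its type and discriminant are read off from the local equations, and Lemma~\ref{minimal} applies at each $s$.
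\end{proof}

\section{Exact conditions on the Picard group}\label{cond}

\begin{proposition}\label{alltypes}
Every type over $R$ is the type of the unique minimal Weierstrass model of some hyperelliptic curve of genus $g$ over $K$.
\end{proposition}

\begin{proof}
Write the type as $\tau(\fa,\fb)$. Let $\Lambda\subset V(K)$ be the lattice of the $v$ with $\gamma_s^{-1}v\in V(R_s)$ for all $s$. Say that $v\in\Lambda$ is \emph{good at $s$} if $\gamma_s^{-1}v\in V^\nod(R_s)$. This is a congruence condition at $s$. It can be satisfied, because $Y$ has points over any field: take $y^2+y=x^{2g+1}$ in characteristic $2$, and otherwise $y^2=x^m+1$ with $m\in\{2g+1,2g+2\}$ invertible.

The closed subset $B=V_K\setminus V_K^\nod$ has codimension at least $2$. Indeed, having a singularity other than a node at a given point of one of the two charts is a condition of codimension $4$, and the point moves in a plane.

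Take $v_0\in\Lambda\cap Y(K)$, and let $\Sigma_0$ be the finite set of the $s$ where it is not good. The elements of $\Lambda$ which are good on $\Sigma_0$ are Zariski dense in $V_K$. We can thus choose one of them, $v_1$, such that the line $v_t=v_0+t(v_1-v_0)$ is disjoint from $B$. This remains true modulo $s$ for all $s$ outside a finite set $\Sigma\supseteq\Sigma_0$. Choose $t\in R$ congruent to $1$ on $\Sigma_0$ and to $0$ on $\Sigma\setminus\Sigma_0$, with $\Delta(v_t)\neq0$. Then $v_t$ is good everywhere, and we conclude by Lemma~\ref{glue}.
\end{proof}

\begin{theorem}\label{exact}
Let $(H)$ be one of the three hypotheses of Theorem~\ref{A}, and let $n$ be the corresponding integer. The following properties are equivalent:
\begin{enumerate}[{\rm (a)}]
\item every Weierstrass model of genus $g$ over $S$ satisfying $(H)$ has a global equation;
\item this is true for the models satisfying $(H)$ which are the unique minimal Weierstrass model of their generic fiber;
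\item $\Pic(S)[n]=1$ and, if $g$ is odd, $\Pic(S)=\Pic(S)^2$.
\end{enumerate}
If the condition $\cZ\simeq\PP^1_S$ is added to $(H)$, the same holds with {\rm (c)} replaced by $\Pic(S)[n]=1$ for odd $g$, and by $\Pic(S)[n]\cap\Pic(S)^2=1$ for even $g$.
\end{theorem}

\begin{proof}
We have $\gcd(r,q)=2$ if $4\mid g$, and $\gcd(r,q)=1$ otherwise. So by \eqref{eq:rel}, $(H)$ is equivalent to $w^n=1$ in all three cases. By Proposition~\ref{alltypes}, each of (a) and (b) says that all types with $w^n=1$ are trivial. In view of Definition~\ref{type}, this is (c). For the last assertion, consider only the types with $z=1$.
\end{proof}

\section{Paths of effective zero-cycles}\label{paths}

From now on $K$ has characteristic zero.

\begin{definition}
Let $U$ be a smooth variety over $K$. A \emph{path} in $U$ is a finite flat scheme $W$ over $\A^1=\Spec K[t]$, together with a morphism $W\to U$. For $t\in K$, we denote by $W(t)$ the push-forward to $U$ of the cycle of the fiber $W_t$, and we say that $W$ goes from $W(0)$ to $W(1)$. The \emph{Suslin homology} $H_0(U)$ is the group of zero-cycles on $U$ modulo the cycles $W(0)-W(1)$.
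\end{definition}

Two equivalent effective cycles are in general joined by a path only after adding the same auxiliary cycle to both. We have no arithmetic control on this auxiliary cycle, and the next proposition removes it. Its last step, lifting a trivialization from the boundary, is the device used in \cite{MB}.

\begin{proposition}\label{moving}
Let $U$ be an open subset of an affine space over $K$. Let $c_0,c_1$ be non-zero effective zero-cycles with the same class in $H_0(U)$. Then for every sufficiently large $m$, there is a path in $U$ from $mc_0$ to $mc_1$.
\end{proposition}

\begin{proof}
Let $E_i$ be the disjoint union of the points of $c_i$, repeated according to their multiplicities.
\medskip

{\bf Step (1)} \emph{There are a finite \'etale $K$-scheme $E$ over $U$ and a path $\Gamma^+$, smooth over $K$, such that $\Gamma_i^+\simeq E_i\sqcup E$ as $U$-schemes for $i=0,1$.}

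Paths can be added and reversed, so $c_0-c_1=\Gamma(0)-\Gamma(1)$ for a single path $\Gamma$. The cycles $\Gamma(t)$ do not change if we replace $\Gamma$ by the disjoint union of the normalizations of its components, repeated according to their multiplicities. Let $k$ be a common multiple of the ramification indices above $0$ and $1$. Pull back by a polynomial map $\A^1\to\A^1$ fixing $0$ and $1$, with ramification index $k$ at both, and normalize again. By Abhyankar's lemma, $\Gamma$ is now \'etale above $0$ and $1$.

The $U$-schemes $\Gamma_1\sqcup E_0$ and $\Gamma_0\sqcup E_1$ have the same cycle. Above a point $y$ of its support, they are therefore given by separable monic polynomials $h_0,h_1\in K(y)[T]$ of the same degree. Map the normalization of the curve $(1-t)h_0+th_1=0$ to the point $y$, and let $\Gamma'$ be the disjoint union of these paths. Then $\Gamma^+=\Gamma\sqcup\Gamma'$ and $E=\Gamma_0\sqcup\Gamma_1$ are as required.
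\medskip

{\bf Step (2)} \emph{Construction of a surface.} Put $\Gamma^-=E\times\A^1$, and glue $\Gamma^+$ to $\Gamma^-$ along $E\times\{0,1\}$. We get a nodal affine curve $\Theta$, finite over $\A^1$, with a morphism to $U$. We may replace $U$ by its product with an affine space and lift this morphism, since paths can be projected back. So we can suppose that $U\subseteq\A^N$ with $N\ge2$, that $\Theta$ is a closed subscheme of $\A^1\times U$, and that the first coordinate of $\A^N$ equals $1$ on $\Theta$. Then $\Theta$ is closed in $\PP^N_{K[t]}$, with ideal sheaf $\cI$. In homogeneous coordinates $x_0,\dots,x_N$, it meets neither the hyperplane at infinity $x_0=0$ nor the hyperplane $H: x_1=0$.

Take a finite-dimensional $K$-vector space of sections generating $\cI/\cI^2$. Their differentials (over $K$) fill a space of dimension $N$ at a smooth point of $\Theta$, and of dimension $N-1$ at a node. For $N-1$ such sections, linear dependence of the differentials is thus a condition of codimension $2$ at each smooth point, and of codimension $1$ at each of the finitely many nodes. Hence there are sections $u_2,\dots,u_N$ whose differentials are independent at all points of $\Theta$. By Serre's vanishing theorem, for large $k$ there are forms $G_2,\dots,G_N$ of degree $k$ over $K[t]$, vanishing on $\Theta$, such that
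\[
G_j/x_0^k\equiv u_j \pmod{\cI^2},\qquad G_j\equiv x_{j-1}x_0^{k-1}-x_j^k\pmod{x_1^2}.
\]
Let $X\subset\PP^N_{K[t]}$ be their zero scheme.

By the second congruence, each fiber of $X\to\A^1$ meets $H$ only at the point $o=(1:0:\dots:0)$, and is a smooth curve at $o$. Every irreducible component of the fiber has dimension at least $1$, so it meets $H$ and contains $o$. Therefore \emph{all fibers are irreducible curves}. In particular $X$ is a Cohen--Macaulay surface, flat over $\A^1$. By the first congruence, $X$ is smooth over $K$ along $\Theta$. So $\Gamma^+$ and $\Gamma^-$ are relative effective Cartier divisors on $X$.
\medskip

{\bf Step (3)} Let $D=\Gamma^+-\Gamma^-$. It has degree $\deg c_0>0$ on each fiber, and the fibers are irreducible, so $D$ is ample. For $i=0,1$, its restriction to $X_i$ is the effective divisor $E_i$. Let $Z$ be the complement of $\A^1\times U$ in $X$, with its reduced structure. It is disjoint from $\Theta$. Let $Z'$ be the subscheme defined by the ideal $t(t-1)\cI_Z$. The rational section $1$ of $\cO_X(mD)$ is a generator near $Z$, and its restrictions to $X_0$ and $X_1$ are regular. So it defines a section over $Z'$. For large $m$, this section lifts to $X$. Let $W$ be the zero scheme of a lift. As $W$ does not meet $Z$, it maps to $U$, and it is proper and affine over $\A^1$, hence finite. Being a Cartier divisor on a Cohen--Macaulay surface, it is then flat over $\A^1$. Finally $W_i=mE_i$ as divisors on $X_i$.
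\end{proof}

\section{Zero-cycles on the space of smooth equations}\label{forms}

Here we study the action of the torus on $H_0(Y_K)$. As in \cite{Mer} and \cite{Kahn}, we test zero-cycles against unramified elements of cycle modules.

Let $M$ be a cycle module over $K$ in the sense of Rost \cite{Rost}. For an irreducible smooth variety $U$, let $A^0(U)\subseteq M(K(U))$ be the group of the elements whose residues vanish at all points of codimension $1$. Elements coming from $M(K)$ are called constant, and $\{a\}$ denotes the symbol of a unit $a$. We use the following facts.
\begin{enumerate}[{\rm (i)}]
\item $M(K')\to M(K'(x))$ is injective for every finitely generated $K'/K$. We have $A^0(U\times\A^1)=A^0(U)$ and $A^0(\Gm)=M(K)\oplus\{x\}M(K)$, the last summand being isomorphic to $M(K)$ (\cite{Rost}, \S\S 2 and 8).
\item Residues form a complex (\cite{Rost}, \S 3). Thus, let $D\subset U$ be a prime divisor and let $\eta\in M(K(D))$ be the residue of an element of $A^0(U\setminus D)$. For any point $y$ of codimension $1$ in $D$, we have
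\[
\textstyle\sum_{\tilde y}\cores_{K(\tilde y)/K(y)}\partial_{\tilde y}\,\eta=0,
\]
where $\tilde y$ runs over the points above $y$ in the normalization of $D$.
\item $A^0$ is a homotopy invariant Nisnevich sheaf with transfers, and every such sheaf is the degree $0$ part of $A^0$ for some cycle module (D\'eglise \cite{Deg}, main theorem).
\end{enumerate}
A zero-cycle $c=\sum n_yy$ is a finite correspondence from $\Spec K$ to $U$. The pull-back of $\xi\in A^0(U)$ by $c$ is $\xi(c)=\sum n_y\cores_{K(y)/K}\xi(y)$. Apply (iii) to the Suslin homology sheaf of $U$ and to its section given by the identity of $U$. The value of this section on $c$ is the class of $c$. Hence:
\begin{enumerate}[{\rm (i)}]\setcounter{enumi}{3}
\item if $\xi(c)=0$ for all $M$ and all $\xi\in A^0(U)$, then $c=0$ in $H_0(U)$.
\end{enumerate}

For even $n\ge2$, let $V_n$ be the affine space over $K$ of binary forms of degree $n$, written as polynomials in $x$. Let $D_n$ be the discriminant hypersurface, which is integral, and let $U_n=V_n\setminus D_n$. Let $V_0$ be the line of constants and $U_0=\Gm$. An element $\gamma=(a,b)\in K^*\times K^*$ acts by $F\mapsto b^2F(x/a)$.

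\begin{lemma}\label{invariants}
Let $n$ be even and let $\xi\in A^0(U_n)$.
\begin{enumerate}[{\rm (1)}]
\item If $n\ge4$, then $\xi=\mu_0+\{\disc\}\mu_1+\xi'$ with $\mu_0,\mu_1\in M(K)$ and $2\xi'=0$.
\item If $2\xi=0$, then $\gamma^*\xi=\xi$ for all $\gamma\in K^*\times K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\ge2$. The normalization of $D_n\setminus\{0\}$ is the smooth variety of non-zero forms with a marked multiple root in $\PP^1$. It contains $\A^1\times(V_{n-2}\setminus\{0\})$ as a dense open subset, through $(e,G)\mapsto(x-e)^2G$. Let $\eta$ be the residue of $\xi$ along $D_n$. If $G\in U_{n-2}$, then $e$ is the only multiple root of $(x-e)^2G$. So a point of codimension $1$ of $\A^1\times U_{n-2}$ is the only point above its image in $D_n$, and has the same residue field. By (ii), $\eta$ is unramified there. By (i), $\eta$ comes from a unique element
\[
\partial\xi\in A^0(U_{n-2}).
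\]
If $\partial\xi=0$, then $\xi\in A^0(V_n)$ is constant. Moreover $\partial(\{\disc\}\mu)=\mu$ for $\mu\in M(K)$.
\medskip

(1) Let $y\in D_n$ be the generic point of the locus of the forms $(x-e)^2(x-e')^2G$. The only point $\tilde y$ above it is the generic point of $\A^1\times D_{n-2}$, and
\[
K(\tilde y)=K(U_{n-4})(e,e'),\qquad K(y)=K(U_{n-4})(e+e',ee').
\]
The residue $\partial_{\tilde y}\eta$ is the restriction of $\partial\partial\xi\in M(K(U_{n-4}))$. Its corestriction to $K(y)$ is therefore the restriction of $2\partial\partial\xi$. By (ii) and (i), $2\partial\partial\xi=0$. So $2\partial\xi$ is constant, equal to $2\mu_1$ where $\mu_1$ is the value of $\partial\xi$ at a rational point. Then $2(\xi-\{\disc\}\mu_1)$ is killed by $\partial$, hence is constant. We take for $\mu_0$ the value of $\xi-\{\disc\}\mu_1$ at a rational point.
\medskip

(2) We use induction on $n$. For $n=0$ we have $\xi=\mu_0+\{x\}\mu_1$ with $2\mu_1=0$, and this is invariant under multiplication of $x$ by a square. Let $n\ge 2$. As
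\[
\gamma\bigl((x-e)^2G\bigr)=(x-ae)^2\,(\gamma'G),\qquad\gamma'=(a,b/a),
\]
we have $\partial(\gamma^*\xi)=\gamma'^*\partial\xi=\partial\xi$. So $\gamma^*\xi-\xi$ is constant. Its value at $x^n+1$ is $\xi(b^2a^{-n}x^n+b^2)-\xi(x^n+1)$. By the case $n=0$, applied to each variable, $\xi(ux^n+u')$ depends only on the classes of $u,u'\in K^*$ modulo squares. Since $n$ is even, the constant is zero.
\end{proof}

For a zero-cycle $c=\sum n_yy$ on $Y_K$, put $\Delta(c)=\prod N_{K(y)/K}(\Delta(y))^{n_y}$.

\begin{proposition}\label{torus}
Consider a finite flat scheme of degree $e$ over $\mathbb G_{m,K}$ with a morphism to $Y_K$, and let $c(\beta)$ be the cycle on $Y_K$ given by its fiber at $\beta\in K^*$. Suppose that $\Delta(c(\beta))/\beta^e$ does not depend on $\beta$. Then for all $\gamma\in K^*\times K^*$ and $\beta\in K^*$,
\[
\gamma\cdot c(\beta)=c(\chi(\gamma)\beta)\quad\text{in } H_0(Y_K).
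\]
\end{proposition}

\begin{proof}
The map $(Q,P)\mapsto(F,Q)$ identifies $Y_K$ with $U_{2g+2}\times\A^{g+2}$, and the first projection is equivariant. So Lemma~\ref{invariants} applies to $A^0(Y_K)$. Let $c$ be the difference of the two cycles. Then $\deg c=0$ and $\Delta(c)=1$. By the projection formula, the elements $\mu_0$ and $\{\disc\}\mu_1$ vanish on $c$.

Now let $2\xi'=0$. By Lemma~\ref{invariants}(2), $\xi'(\gamma\cdot c(\beta))=\xi'(c(\beta))$. The family is a finite correspondence from $\Gm$ to $Y_K$, so $\xi'(c(\beta))$ is the value at $\beta$ of an element of $A^0(\Gm)$ killed by $2$. It depends only on $\beta$ modulo squares, and $\chi(\gamma)$ is a square. Thus $\xi'(c)=0$, and we conclude by (iv).
\end{proof}

\section{Models with prescribed discriminant ideal}\label{prescribed}

We start with an explicit family of equations. In $\Z[\beta,T,x]$, put
\[
F_i=(x-T^i)^2+4\beta_i\quad(1\le i\le g+1),\qquad \beta_1=\beta,\quad \beta_2=\dots=\beta_{g+1}=1 .
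\]
Let $Q=\prod_i(x-T^i)$ and $P=(\prod_iF_i-Q^2)/4$. Then $u(\beta,T)=(Q,P)$ is a point of $V(\Z[\beta,T])$, with $F=\prod_iF_i$. We have $\disc F_i=-16\beta_i$ and
\[
\Res(F_i,F_j)=\bigl((T^i-T^j)^2+4\beta_i+4\beta_j\bigr)^2-64\beta_i\beta_j .
\]
Hence
\begin{equation}\label{eq:family}
\Delta(u(\beta,T))=(-1)^{g+1}\beta\rho^2,\qquad \rho=\prod_{i<j}\Res(F_i,F_j),
\end{equation}
and $\rho\in\Z[\beta,T]$ is monic in $T$, say of degree $e$.

For $k\in\{0,1\}$ and $\beta\in K^*$, let $c_k(\beta)$ be the push-forward under $u$ of the cycle of $\Spec K[T]/(T^k\rho-1)$. It is an effective zero-cycle of degree $e+k$ on $Y_K$. The norm of $\rho$ in this algebra is $\pm1$, so $\Delta(c_k(\beta))=((-1)^{g+1}\beta)^{e+k}$. Thus Proposition~\ref{torus} applies to $c_0$ and $c_1$. Let $J(\beta)$ be the union of the supports of $c_0(\beta)$ and $c_1(\beta)$.

\begin{lemma}\label{bounded}
There is an integer $d_1$, depending only on $g$, with the following property. For any field $K$ of characteristic zero, any $\gamma\in K^*\times K^*$ and any $\beta\in K^*$, there are four paths $W$ in $Y_K$, whose degrees are at most $d_1$ and have greatest common divisor $1$, such that $W(0)$ is supported in $J(\chi(\gamma)\beta)$ and $W(1)$ is supported in $\gamma J(\beta)$.
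\end{lemma}

\begin{proof}
For given $K,\gamma,\beta$, Propositions~\ref{torus} and \ref{moving} provide such paths of degrees
\[
me,\quad (m+1)e,\quad m(e+1),\quad (m+1)(e+1)
\]
for some $m$. These integers have no common factor. It remains to bound $m$. Let $B$ be an integral closed subscheme of the space $\mathbb G_{m,\Q}^3$ of the parameters $(\gamma,\beta)$, and apply the above to its generic point, with $K=\Q(B)$. The four finite flat schemes, their morphisms to $Y$ and the conditions on the supports spread out over a dense open subset of $B$. So one value of $m$ works for all field-valued points of this open subset. We conclude by noetherian induction.
\end{proof}

Now fix a type $(z,w)=\tau(\fa,\fb)$ and a non-zero ideal $\fd\subseteq R$ with $[\fd]=w^r$. Then
\[
\fd\,\chi(\fa,\fb)=\alpha R\qquad\text{for some }\alpha\in K^*.
\]
Let $\overline K_s$ be an algebraic closure of the completion of $K$ at $s$, with valuation ring $\overline R_s$. Put
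\[
\Omega_s=\{v\in Y(\overline K_s)\ :\ \gamma_s^{-1}v\in V^\nod(\overline R_s),\quad |\Delta(v)|_s=|\alpha|_s\}.
\]
This set is open for the $s$-adic topology and does not depend on the choice of $\gamma_s$. It is equal to $Y(\overline R_s)$ for almost all $s$.

\begin{definition}
A finite set of closed points of $Y_K$, or a cycle with this support, is \emph{admissible at $s$} if all its $\overline K_s$-points lie in $\Omega_s$. It is \emph{admissible} if this holds for all $s$.
\end{definition}

By Lemma~\ref{glue} applied to $R_L$, an admissible closed point with residue field $L$ defines a curve over $L$ whose unique minimal Weierstrass model has type $\tau(\fa R_L,\fb R_L)$ and discriminant ideal $\fd R_L$.

\begin{lemma}\label{patch}
Let $W$ be a path in $Y_K$. Suppose given, for each $s$, an $\epsilon_s\in\{0,1\}$ such that $W(\epsilon_s)$ is admissible at $s$. Then there is a finite set $\Sigma$ such that $W(t)$ is admissible for every $t\in R$ which is close enough to $\epsilon_s$ at each $s\in\Sigma$.
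\end{lemma}

\begin{proof}
The coordinates of $W\to V$ and the function $1/\Delta$ on $W$ satisfy monic equations over $K[t]$. For $s$ outside a finite set $\Sigma$, these equations have their coefficients in $R_s[t]$, and $\Omega_s=Y(\overline R_s)$. At such an $s$, $W(t)$ is admissible for all $t\in R$. Let $s\in\Sigma$. As $W$ is finite over $\A^1$, the continuity of roots shows that, for $t$ close to $\epsilon_s$, each $\overline K_s$-point of $W(t)$ is close to a point of $W(\epsilon_s)$. It therefore lies in the open set $\Omega_s$.
\end{proof}

\begin{proposition}\label{degreeone}
For any Dedekind domain $R$ of characteristic zero, there are admissible closed points of $Y_K$ whose degrees are at most $d_1$ and have greatest common divisor $1$.
\end{proposition}

\begin{proof}
Let first $\beta\in R_s$ be non-zero, and let $T\in\overline K_s$ be a root of $T^k\rho-1$. Then $T\in\overline R_s$ and $\rho$ is a unit. So the reductions of the monic quadratic polynomials $F_i$ are pairwise coprime, and the reduction of $F$ has no triple root. By \eqref{eq:node} and \eqref{eq:family}, every $\overline K_s$-point $v$ of $J(\beta)$ satisfies
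\begin{equation}\label{eq:local}
v\in V^\nod(\overline R_s),\qquad |\Delta(v)|_s=|\beta|_s .
\end{equation}

Let $\Sigma_0$ be the finite set of the points where $\fa$ or $\fb$ is non-trivial. Choose $\gamma=(a,b)$ such that $a$ and $b$ generate $\fa$ and $\fb$ at all points of $\Sigma_0$, and put $\beta=\alpha/\chi(\gamma)$. If $s\notin\Sigma_0$, then $\gamma_s=1$ and $\alpha$ generates $\fd R_s$, so $J(\alpha)$ is admissible at $s$ by \eqref{eq:local}. If $s\in\Sigma_0$, we can take $\gamma_s=\gamma$, and $\beta$ generates $\fd R_s$. So $\gamma J(\beta)$ is admissible at $s$.

Each of the four paths of Lemma~\ref{bounded} thus satisfies the hypothesis of Lemma~\ref{patch}. By the Chinese remainder theorem, it has an admissible fiber. The closed points of these four cycles have the required properties.
\end{proof}

\begin{theorem}\label{main}
Let $d_0=(8g+4)d_1^2+1$. Suppose that $K$ is a number field. Let $(z,w)$ be a type over $R$, let $\fd\subseteq R$ be a non-zero ideal with $[\fd]=w^r$, and let $d\ge d_0$. Then there exist an extension $L/K$ of degree $d$ and a hyperelliptic curve $C$ of genus $g$ over $L$ such that:
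\begin{enumerate}[{\rm (1)}]
\item $C$ has a unique minimal Weierstrass model $\cC$ over $R_L$, and the fibers of $\cC$ have at worst nodes;
\item $\Delta_\cC=\fd R_L$;
\item the type of $\cC$ is the image of $(z,w)$.
\end{enumerate}
One can take $L$ linearly disjoint from any given finite extension of $K$, and $C$ outside any given proper closed subset of the moduli space of hyperelliptic curves over $K$.
\end{theorem}

\begin{proof}
We need an admissible closed point of degree $d$, with a suitable residue field, lying outside a given proper closed subset $B\subset V_K$.

Let $y_1,\dots,y_l$ be the points given by Proposition~\ref{degreeone}. We keep only one point of each degree, so that $\sum\deg y_i\le d_1^2$. Write $K(y_i)=K[T]/(h_i)$, where the $h_i$ are monic, pairwise distinct and different from $T$. By interpolation, there is a polynomial map $\varphi:\A^1_K\to V_K$ of degree at most $d_1^2$ which induces $y_i$ modulo $h_i$ and satisfies $\varphi(0)\notin B$. The polynomial $\delta=\Delta\circ\varphi$ is prime to each $h_i$, and $\deg\delta<d_0\le d$.

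As $d\ge d_1^2$, we can write $d=\sum m_i\deg y_i$ with integers $m_i\ge0$. Put $h=\prod h_i^{m_i}$ and
\[
W=\Spec K[t,T]/(h(T)-t\delta(T)).
\]
This scheme is finite and flat of degree $d$ over $\A^1$. Since $h$ and $\delta$ are coprime, $\delta$ is invertible on $W$. So $\varphi$ makes $W$ a path in $Y_K$, and $W(0)$ is admissible. By Lemma~\ref{patch}, there is a positive integer $n_0$ such that $W(t)$ is admissible for all $t\in n_0\Z$.

The fibers $W_t$ are pairwise disjoint in the $T$-line, and $\varphi^{-1}(B)$ is finite. Hence only finitely many $W(t)$ meet $B$. Finally $h-t\delta$ is absolutely irreducible, because it is linear in $t$ with coprime coefficients. By Hilbert's irreducibility theorem (\cite{Lang}, Chapter 9), given a finite extension $K'/K$, it remains irreducible over $K'$ for infinitely many $t\in n_0\Z$. For such a $t$, $W_t$ is the spectrum of a field $L$ of degree $d$, linearly disjoint from $K'$. Lemma~\ref{glue}, applied over $R_L$ to the point $\varphi(T)\in Y(L)$, gives the curve.
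\end{proof}

\section{Curves with everywhere good reduction}\label{egr}

In this section we prove Theorem~\ref{C}, with $R=\cO_K$. The smooth model is unique, and its type commutes with extension of the base field. Recall that extension of ideals to a field of relative degree $d$, followed by the norm, is the $d$-th power map.

\begin{proof}[Proof of Theorem~\ref{C}]
(1) We have to make the type $(z,w)$ trivial. Let $\fw$ be an integral ideal in the class $w$, prime to $2$. The order $n$ of $w$ divides $r$ and $h_K$. If an ideal class has order $m$, adjoining an $m$-th root of a generator of the $m$-th power of one of its ideals makes it trivial. This extension has degree exactly $m$, as one sees by taking norms. So an extension of degree $n$ is enough if $g$ is even or if $z=1$.

Suppose that $g$ is odd and $z\ne1$, so $h_K$ is even. Any class becomes a square in a quadratic extension ramified at a prime of this class. This settles the case $4\nmid n$, because then $2n\mid r$.

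Let $4\mid n$. After an extension of degree $n/4$, we can suppose that $\fw^4=\alpha\cO_K$, and we need a further extension of degree dividing $4$. Fix a place $v\mid2$, and a unit $u$ of $K_v$ such that $u^2\neq\alpha$ and $u-1$ is a uniformizer. Then $K_v(\sqrt u)/K_v$ is ramified. Choose $a\in\fw^2$ close to $u+\alpha/u$ at $v$. The polynomial $T^2-aT+\alpha$ has a root $\beta\in K_v$ close to $u$. In $K_1=K(\beta)$ we have $\fw^2\cO_{K_1}=\beta\cO_{K_1}$. The quadratic extension $K_1(\sqrt\beta)/K_1$ is ramified, hence linearly disjoint from the Hilbert class field of $K_1$. By Chebotarev's theorem there is a prime $\mathfrak q\nmid2\fw$ of $K_1$, representing the image of $z$, modulo which $\beta$ is a square. We can then choose $a'\in\fw\cO_{K_1}$ such that $a'^2-4\beta$ has valuation $1$ at $\mathfrak q$. In the quadratic extension of $K_1$ defined by $T^2-a'T+\beta$, the ideal $\fw$ is generated by a root of this polynomial, and $\mathfrak q$ is a square. So the type becomes trivial.
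\medskip

(2) By \cite{AC}, some quadratic field $K$ has an ideal class $w$ of order $n$. Let $z$ be its image modulo squares, and apply Theorem~\ref{main} with $\fd=\cO_K$. We get smooth models over infinitely many fields $L$ of degree $2d$. As $d$ is prime to $n$, the image of $w$ in $\Pic(\cO_L)$ still has order $n$. If it becomes trivial in a finite extension $L'/L$, taking the norm shows that $n\mid[L':L]$.
\end{proof}

\begin{remark}
Some extension is needed in Theorem~\ref{main}, since no curve of positive genus over $\Q$ has everywhere good reduction \cite{Fon}. Our proof gives no explicit value of $d_0$. It also gives no control on the part of the class group of $L$ which does not come from $K$. Thus Theorem~\ref{C}(2) shows that each prime $\ell\mid 2(2g+1)$ occurs as the exact order of the Weierstrass class of a smooth model, but we do not prove that the other prime factors of $2(2g+1)$ can be kept out of $h_L$.
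\end{remark}

\section{Examples}\label{examples}

\begin{example}
Suppose that $g$ is even and that $\det f_*\omega_{\cC/S}$ is free. By Theorem~\ref{exact}, a global equation exists as soon as $\Pic(S)[g/2]=1$. The group $\Pic(S)$ may be infinite, and for $g\equiv2 \bmod 4$ its $2$-torsion is irrelevant. For $g=6$, the exact condition is that $\Pic(S)$ has no element of order $3$.
\end{example}

\begin{example}
The phenomena (a), (b) and (d) of \cite{Liu}, Proposition 6.1, all occur for \emph{smooth} models over rings of integers, in every genus where they are not ruled out by \eqref{eq:rel} and Definition~\ref{type}. Apply Theorem~\ref{main} with $\fd=\cO_K$, with $d$ prime to $r$, and with the following data.
\begin{enumerate}[{\rm (1)}]
\item Let $K=\Q(\sqrt{-5})$, of class number $2$, and $z\ne1$. Take $w=1$ if $g$ is odd, and $w\neq1$ if $4\mid g$. Then $\det f_*\omega$ is free, but $\cZ\not\simeq\PP^1$.
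\item For any $g$, take $w$ of order $2g+1$ and $z=1$. Then $\cZ\simeq\PP^1$, but $\det f_*\omega$ has order $2g+1$.
\item Let $4\mid g$ and $K=\Q(\sqrt{-14})$, whose class group is cyclic of order $4$. Take $w$ of order $2$, so $z=1$. Then $\cZ\simeq\PP^1$, the discriminant ideal is the unit ideal and $\det f_*\omega$ is free, but there is no global equation.
\end{enumerate}
\end{example}

\begin{example}[Elliptic curves]
The construction of admissible points only uses that $2g+2\ge4$. So it is also valid for $g=1$, with $r=12$. Let $\fb$ be a fractional ideal of a number field $K$ such that $\fb^{12}$ is principal, and take $\fa=\fd=\cO_K$. For every $d$ above an absolute constant, we get an extension $L/K$ of degree $d$ and a smooth projective curve of genus one over $\cO_L$. Its module of differentials is generated locally by $b_s\,dx/(2y+Q)$, so it is isomorphic to $\fb\cO_L$. Its Jacobian is an elliptic curve over $L$ with everywhere good reduction and the same module of invariant differentials. Taking $d$ prime to $6$, we see that the Weierstrass class of an elliptic curve with everywhere good reduction can have any order dividing $12$.
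\end{example}

\end{document}
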